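# Steiner Point Removal for Terminals of Bounded Doubling Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Steiner point removal problem* we are given a graph with edge lengths and $k$ terminals. We look for a minor on the terminals that approximately preserves their distances. Equivalently, we have to grow disjoint connected clusters around the terminals. The best known distortion has been $O(\log k)$, even when the terminals form a metric of constant doubling dimension.

We show that distortion $O(D)$ can always be achieved, where $D$ is the doubling dimension of the terminals. The rest of the graph may be arbitrary. The construction resembles an approach from connected $k$-center clustering: it first computes overlapping connected sets and then makes them disjoint, one scale at a time.

We also show that distortion $1+\varepsilon$ is possible with a minor on $(2/\varepsilon)^{O(D)}k$ vertices.

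## 1 Introduction

In many networks only a few vertices, the *terminals*, are of interest. The other vertices, called *Steiner vertices*, merely carry the connections between them. One would like to replace such a network by a graph on the terminals alone. The complete graph on the terminals preserves all distances but forgets the structure of the network. For example, it does not preserve planarity. One therefore asks for a minor.

Such a minor is described by a clustering. Every terminal receives a connected cluster, the clusters are contracted, and all other vertices are deleted.

**Problem 1.** In the Steiner point removal problem (SPR), the input is a connected graph $G=(V,E)$ with positive edge lengths and shortest-path metric $d$, and a set $K\subseteq V$ of $k\ge2$ terminals. A *clustering* is a map $f:A\to K$ with $K\subseteq A\subseteq V$ such that every *cluster* $f^{-1}(t)$ contains $t$ and induces a connected subgraph. It defines a minor $M_f$ on $K$, with an edge of length $d(s,t)$ between $s$ and $t$ whenever their clusters are adjacent in $G$. The goal is to minimize the *distortion* $\max_{s\ne t}d_{M_f}(s,t)/d(s,t)$.

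By the triangle inequality, distances in $M_f$ are never smaller than in $G$.

Filtser [12] showed that distortion $O(\log k)$ is always possible. Constant distortion is known under restrictions on the *graph*, most notably when it excludes a fixed minor [4]. We consider a restriction on the *metric*.

**Definition 2.** The *doubling dimension* of the terminals is the smallest $D\ge1$ such that every ball of the metric $(K,d)$ can be covered by at most $2^D$ balls of $(K,d)$ of half the radius.

Filtser, Krauthgamer and Trabelsi [14, Section 1.2] singled out terminals of bounded doubling dimension as a case in which one should hope for a better bound. For the related metric $0$-extension problem, a factor of $O(D)$ is known [22, 14]. There, however, clusters need not be connected and distances are preserved only in expectation. For SPR, we know of no earlier bound better than $O(\log k)$, even if the whole metric $(V,d)$ has constant doubling dimension.

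### Disjoint vs overlapping paths

Few paths suffice to approximate all distances between doubling terminals. The difficulty is that these paths overlap, while each vertex can belong to only one cluster. A path that is cut by many clusters becomes long in the minor, because it makes a detour to the terminal of each of them. If the minor may keep some Steiner vertices, we can leave the overlaps in place and only have to count them. We study this variant as well.

**Results.** We prove that every instance of SPR has a solution with distortion $O(D)$, and that one can be found in expected polynomial time (Theorem 8). So the distortion is constant for terminals of constant doubling dimension. This covers all graphs of constant doubling dimension, and all instances whose terminal distances come from an $L_p$-metric of constant dimension. Since $D\le\log_2k$, the theorem also contains Filtser's bound.

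Some polynomial dependence on $D$ is necessary. Chandrasekaran, Chekuri, Chen and Zhu [2] give instances with arbitrarily large $k$ on which every solution has distortion $\Omega(\sqrt{\log k})$. This rules out a bound of $o(\sqrt D)$. We do not close the gap between $\sqrt D$ and $D$.

If Steiner vertices may be kept, we obtain distortion $1+\varepsilon$ with $(2/\varepsilon)^{O(D)}k$ vertices (Theorem 7).

**Techniques.** Our deterministic construction adapts the algorithm of Drexler et al. [9] for connected $k$-center clustering. They first allow the clusters to overlap. Then they arrange them in a few well-separated layers and add the layers one by one. A new cluster is split where it meets older ones, and its parts are attached to them. The error grows only once per layer.

In SPR all distance scales matter at once, and we have to control the number of clusters along a path as well as their radii. Two new ingredients deal with this.

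The first is a reduction to paths that we call *bridges*. A bridge begins and ends near terminals and otherwise stays away from all of them. It therefore interacts with only a constant number of scales. Applying the layering method of [9] to bridges gives distortion $2^{O(D)}$.

The second is a tail bound for many races that share the same exponential clocks. It allows us to replace the $2^{O(D)}$ layers within one scale by a single random step, which lowers the distortion to $O(D)$.

### Related work

**Related work on Steiner point removal.** Gupta [17] obtained distortion $8$ for trees. For general graphs, Kamma, Krauthgamer and Nguyen [19] proved the first polylogarithmic bound, which was improved by Cheung [7] and Filtser [12]. From these papers we take the idea of skipping the part of a path between two visits to the same cluster. The first superconstant lower bound is due to Chen and Tan [6].

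Englert et al. [10] grow connected clusters scale by scale, as we do. They bound the expected distortion of each pair, which does not yield a single minor that is good for all pairs. Filtser [13] reduced SPR to scattering partitions, and Chang et al. [4] extended this reduction to obtain distortion $2^{O(r\log r)}$ for $K_r$-minor-free graphs. These reductions need good partitions of all induced subgraphs. They do not apply here, because induced subgraphs do not inherit the doubling dimension.

Krauthgamer, Nguyen and Zondiner [20] and Cheung, Goranci and Henzinger [8] build minors with Steiner vertices by overlaying shortest paths. Overlaying the paths of a sparse spanner gives a size that is quadratic in $k$ in our setting. Chang and Conroy [3] obtain near-linear size and distortion $1+\varepsilon$ for minor-free graphs.

**Related work on partitions of doubling metrics.** Keeping one connection for each pair of nearby net points is the standard way to build spanners of doubling metrics [15]. Growing connected clusters from random starting times is due to Miller, Peng and Xu [23]. The Lovász Local Lemma was applied to partitions of doubling metrics by Gupta, Krauthgamer and Lee [18]. It was combined with random starting times by Filtser [13] and by Busch et al. [1]. In particular, Filtser [13] bounds the number of clusters that almost win a single vertex. Our Lemma 12 bounds the total number that almost win any of several vertices. For background on $0$-extension and on random partitions of metrics, see [5, 21].

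**Outline.** Section 2 introduces bridges and states our theorems. Section 3 makes the bridges disjoint and proves the main result. Section 4 treats minors with Steiner vertices.

## 2 Overview and First Results

| Restriction | Distortion without Steiner vertices | Number of vertices for distortion $1+\varepsilon$ |
|---|---|---|
| $G$ excludes a fixed minor | $O(1)$ [4] | $k\cdot\mathrm{poly}(\log\lvert V\rvert,\log\Phi,1/\varepsilon)$ [3] |
| Terminals of doubling dimension $D$ | $O(D)$, **Thm. 8** | $(2/\varepsilon)^{O(D)}k$, **Thm. 7** |
| None | $O(\log k)$ [12] and $\Omega(\sqrt{\log k})$ [2] | $O(k^4)$ [20] |

*Table 1: Our bounds and earlier ones. Here $\Phi$ is the ratio of the largest to the smallest edge length.*

We break ties between shortest paths by an infinitesimal perturbation of the edge lengths. Then any two vertices have one designated shortest path, subpaths of designated paths are designated, and two designated paths that meet do so in a common subpath. We write $|P|$ for the length of a path $P$.

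The *height* of a vertex is $h(v)=d(v,K)$. It satisfies $|h(u)-h(v)|\le d(u,v)$. The *descent* of $v$ is the shortest path from $v$ to a fixed nearest terminal. If $u$ comes before $a$ on a descent, then
$$h(u)=d(u,a)+h(a). \tag{1}$$

An *$\eta$-sample* of a path $P$ is a set of at most $1+|P|/\eta$ of its vertices such that every vertex of $P$ is within distance $\eta$, along $P$, of one of them. A greedy scan finds such a set.

We use the standard *packing bound*. If terminals have pairwise distances larger than $a$ and lie within distance $b\ge a$ of some vertex, then there are at most $(8b/a)^D$ of them. Indeed, they lie in a ball of radius $2b$ around one of them, and we can apply Definition 2 $\lceil\log_2(4b/a)\rceil$ times.

**Bridges.** Fix $0<\delta\le2^{-7}$ and let $r_i=2^i$ for $i\in\mathbb Z$.

**Definition 3.** A *bridge* is a shortest path $Q$ with $|Q|>0$ whose two ends have height at most $2\delta|Q|$ and whose inner vertices have height at least $\delta^2|Q|$. Its *level* is the integer $i$ with $r_i/2<|Q|\le r_i$.

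On a bridge of level $i$ we thus have
$$h\le2\delta r_i\ \text{ at the ends},\qquad h>\tfrac12\delta^2r_i\ \text{ at inner vertices},\qquad h\le\tfrac34r_i\ \text{ everywhere}. \tag{2}$$
The last bound holds because every vertex is within distance $r_i/2$ of an end.

**Lemma 4.** *The shortest path between two distinct terminals $s$ and $t$ contains a bridge.*

*Proof.* Walking from $s$ to $t$, let $y$ be the first vertex other than $s$ with $h(y)\le\delta\,d(s,y)$. It exists because $t$ qualifies. Let $L=d(s,y)$, and let $x$ be the last vertex of the path with $d(s,x)\le\delta L$.

The subpath $Q$ from $x$ to $y$ satisfies $L/2\le|Q|\le L$. Both ends have height at most $\delta L\le2\delta|Q|$. By the choice of $y$ and $x$, every inner vertex $z$ has $h(z)>\delta\,d(s,z)>\delta^2L\ge\delta^2|Q|$. ∎

We pick one such bridge for every pair of terminals and then discard near-duplicates. Choose nested sets $\dots\subseteq Y_{i+1}\subseteq Y_i\subseteq\dots\subseteq K$ such that the points of $Y_i$ have pairwise distances larger than $\delta r_i$ and every terminal is within distance $\delta r_i$ of $Y_i$. Suitable prefixes of the farthest-first order of Gonzalez [16] have these properties.

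The *type* of a bridge of level $i$ is the ordered pair of points of $Y_i$ closest to its first and to its last vertex. By (2), these points are within distance $3\delta r_i$ of the respective ends. Among the picked bridges of level $i$ we keep one of each type. We call the resulting set $\mathcal B_i$ and let $\mathcal B=\bigcup_i\mathcal B_i$.

Our algorithms handle $\mathcal B_i$ in *round $i$*, in increasing order of $i$. Let $g=\lceil\log_2(4/\delta^2)\rceil$. A bridge in $\mathcal B_j$ is *active* in round $i$ if $i\le j\le i+g$.

**Lemma 5.** *There is an integer $N\ge 2$ with $N=\delta^{-O(D)}$ and the following properties.*

*(a) If $Q$ is active in round $i$, then at most $N$ bridges that are active in round $i$, including $Q$, come within distance $2r_i$ of $Q$.*

*(b) $|\mathcal B|\le Nk$.*

*Proof.* Let $N=\lceil(g+1)(192/\delta^3)^{2D}\rceil$.

(a) Let $R=r_{i+g}\le8r_i/\delta^2$. Consider an active bridge within distance $2r_i$ of $Q$. Both points of its type are within distance $R+2r_i+R+3\delta R\le3R$ of the first vertex of $Q$. By the packing bound, each of $Y_i,\dots,Y_{i+g}$ has at most $(192/\delta^3)^D$ such points. Each level contains at most one bridge of each type, which gives the claim.

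(b) Let $(a,b)$ be the type of a bridge in $\mathcal B_i$. Then
$$0<r_i/2-6\delta r_i\le d(a,b)\le2r_i<\delta r_{i+g}.$$
So $a$ or $b$ is not in $Y_{i+g}$, and we charge the bridge to such a point. A terminal lies in $Y_i\setminus Y_{i+g}$ for at most $g$ values of $i$. For each of them it is charged at most $2(16/\delta)^D$ times, by the packing bound. Finally, $2g(16/\delta)^D\le N$. ∎

A bridge may be a tiny part of the path from which it was taken. Nevertheless, it suffices to take care of the bridges in $\mathcal B$.

**Lemma 6.** *Let $M$ be a graph with edge lengths whose vertex set contains $K$. Suppose that for every $i$ and every $Q\in\mathcal B_i$ with ends $x,y$ there are terminals $p,q$ with*
$$d(x,p)\le3\delta r_i,\qquad d(y,q)\le3\delta r_i,\qquad d_M(p,q)\le\beta|Q|.$$
*Then $d_M(s,t)\le(1+84\delta)\beta\cdot d(s,t)$ for all terminals $s,t$.*

*Proof.* Let $\alpha=(1+84\delta)\beta$. Since $\delta\le2^{-7}$, we have $(1-36\delta)\alpha\ge(1+24\delta)\beta$. We use induction over the finitely many values of $d(s,t)$. The case $s=t$ is trivial.

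Let $Q'$ be the bridge picked for $s\neq t$, with first vertex $x'$ and last vertex $y'$. We may assume that $s,x',y',t$ occur in this order on the shortest path. Let $i$ be the level of $Q'$ and $\ell=|Q'|$, so $r_i<2\ell$. Let $Q\in\mathcal B_i$ have the same type, and let $x,y,p,q$ be as in the statement.

Both $d(x,x')$ and $d(y,y')$ are at most $6\delta r_i\le12\delta\ell$. Hence $|Q|=d(x,y)\le(1+24\delta)\ell$, and both $d(x',p)$ and $d(y',q)$ are at most $18\delta\ell$. It follows that
$$d(s,p)+d(q,t)\le d(s,t)-(1-36\delta)\ell<d(s,t).$$
So the induction hypothesis applies to the pairs $s,p$ and $q,t$, and
$$d_M(s,t)\le\alpha\big(d(s,t)-(1-36\delta)\ell\big)+\beta(1+24\delta)\ell\le\alpha\,d(s,t).\qquad∎$$

**Overlapping bridges.** If we keep all bridges and tie them to nearby terminals, Lemma 6 applies with $\beta$ close to $1$, and Lemma 5 limits the number of crossings. In Section 4 this leads to the following result.

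**Theorem 7.** *For every $\varepsilon\in(0,1]$, one can compute in polynomial time a minor $M$ of $G$ with edge lengths that contains $K$, has $(2/\varepsilon)^{O(D)}k$ vertices, and satisfies $d(s,t)\le d_M(s,t)\le(1+\varepsilon)d(s,t)$ for all terminals $s,t$.*

**Disjoint clusters.** Without Steiner vertices, the bridges have to be divided among the clusters. Lemma 6 asks for two things. The ends of a bridge must go to terminals that are very close, and it must be possible to cross the bridge using few clusters. The next section achieves both.

**Theorem 8.** *Every instance of SPR whose terminals have doubling dimension $D$ has a solution with distortion $O(D)$. Moreover,*

- *such a solution can be computed in expected polynomial time, and*
- *a solution with distortion $2^{O(D)}$ can be computed in deterministic polynomial time.*

The randomized running time counts real arithmetic and the sampling of exponential variables at unit cost. The algorithms need not know $D$. They use only part (a) of Lemma 5, and the smallest $N\ge2$ that satisfies (a) is easy to compute.

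## 3 Removing All Steiner Vertices

In this section $\delta=2^{-7}$. Thus $g=16$ and $N=2^{O(D)}$.

### 3.1 Rounds and Chains

We start with the clustering in which only the terminals are assigned. The rounds run from $16$ below the lowest level up to the highest level. Each round assigns further vertices and never changes an earlier assignment. A round with $\mathcal B_i=\emptyset$ does nothing, so at most $k^2$ rounds have to be executed.

**Definition 9.** Let $f$ be a clustering and $Q$ a bridge.

(i) The *excess* of an assigned vertex $v$ is $e(v)=d(v,f(v))-h(v)$. The clustering is *$i$-bounded* if $h(v)\le r_i$ and $e(v)\le\delta r_i$ for every assigned vertex $v$.

(ii) A *gap* of $Q$ is a maximal subpath of unassigned vertices. The *pieces* of $Q$ are its gaps and the clusters that meet $Q$. Two pieces are *adjacent* if an edge of $Q$ joins them.

(iii) A *chain* for $Q$ is a sequence of distinct pieces in which consecutive pieces are adjacent, the first piece contains the first vertex of $Q$, and the last piece contains the last vertex of $Q$.

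A cluster counts as one piece even if $Q$ visits it many times. Every bridge has a chain, and no two gaps are adjacent. The initial clustering is $i$-bounded for all $i$.

**Lemma 10.** *Suppose that after each round $i$ the clustering is $i$-bounded and every $Q\in\mathcal B_i$ has a chain with at most $m$ pieces and no gaps. Then the final clustering has distortion at most $12m$.*

*Proof.* Let $Q\in\mathcal B_i$ have ends $x,y$, and let $p=f(x)$ and $q=f(y)$. By (2) and $i$-boundedness, $d(x,p)$ and $d(y,q)$ are at most $3\delta r_i$.

For the same reason, the terminal of each cluster in the chain is within distance $(\frac34+\delta)r_i\le r_i$ of $Q$. So the terminals of consecutive clusters are joined in $M_f$ by an edge of length at most $3r_i\le6|Q|$. Later rounds do not remove these edges. Lemma 6 applies with $\beta=6m$, and $1+84\delta\le2$. ∎

### 3.2 Making the Bridges Disjoint Layer by Layer

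We first adapt the method of Drexler et al. [9]. In round $i$ we partition $\mathcal B_i$ into at most $N$ *layers* such that any two bridges in the same layer are more than $2r_i$ apart. By Lemma 5(a), greedy coloring finds such a partition.

Let $\eta_i=\delta^2r_i/(8N)$. We go through the layers in order and process each bridge $Q$ in two steps.

1. For every vertex $x$ of an $\eta_i$-sample of $Q$, follow the descent of $x$ to the first assigned vertex $a$. Add the vertices before $a$ to the cluster of $a$. We call this set of vertices a *leg* of $Q$.
2. Add every remaining unassigned vertex of $Q$ to the cluster of the nearest vertex of $Q$ that was assigned at the end of Step 1. Break ties towards the first vertex of $Q$.

Both steps attach paths to existing clusters, so the clusters stay connected and disjoint.

**Lemma 11.** *After round $i$, the clustering is $i$-bounded, and every $Q\in\mathcal B_i$ is completely assigned and meets $O(N^2)$ clusters.*

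*Proof.* By (1) and (2), all vertices assigned in round $i$ have height at most $r_i$. By (1), a vertex assigned in Step 1 has excess at most $e(a)$. A vertex assigned in Step 2 joins the cluster of a vertex $u$ within distance $\eta_i$, so its excess is at most $e(u)+2\eta_i$.

Processing $Q$ involves only vertices within distance $r_i$ of $Q$. Hence bridges of the same layer do not influence each other, and an entire layer raises the maximum excess by at most $2\eta_i$. By induction, the maximum excess after round $i$ is at most $\delta r_{i-1}+2N\eta_i\le\delta r_i$.

It remains to count clusters. Call the terminals and the vertices of legs *anchors*. Consider the largest distance from an assigned vertex to the nearest anchor in its own cluster. By the same reasoning as above, a layer of round $j$ raises it by at most $\eta_j$. After round $i$ it is therefore at most
$$\sum_{j\le i}N\eta_j\le\tfrac14\delta^2r_i=r_{i-16}.$$

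Let $v$ be an inner vertex of $Q\in\mathcal B_i$. By (2) we have $h(v)>2r_{i-16}$. So the cluster of $v$ contains an anchor of height more than $r_{i-16}$ within distance $r_{i-16}$ of $v$. Because of its height, this anchor lies on a leg of a bridge $Q'\in\mathcal B_j$ with $i-16<j\le i$. The distance between $Q$ and $Q'$ is at most $r_{i-16}+r_j\le2r_j$, and $Q$ is active in round $j$.

By Lemma 5(a) there are at most $16N$ such bridges $Q'$. Each has at most $1+2^{17}N$ legs, and each leg lies in one cluster. Counting also the two ends, $Q$ meets at most $2+16N(1+2^{17}N)$ clusters. ∎

Lemmas 10 and 11 give distortion $O(N^2)=2^{O(D)}$. This proves the deterministic part of Theorem 8.

### 3.3 Races with Shared Clocks

Above, every nearby leg may bring another cluster onto a bridge. To do better, we let the clusters race for the unassigned vertices, with random starting times. A cluster can then win a vertex only if it almost wins a nearby sample vertex.

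The races for different sample vertices depend on each other. The next lemma shows that the total number of near-winners still has an exponential tail. We use the convention $x/0=\infty$.

**Lemma 12.** *Let $S$ be a finite set, let $(\xi_a)_{a\in S}$ be independent exponential variables with mean $1$, and let $w_1,\dots,w_m:S\to[0,\infty)$. Call $a\in S$ a* contender *if for some $j$ we have $w_j(a)>0$ and*
$$\frac{\xi_a}{w_j(a)}\le8\min_{b\in S}\frac{\xi_b}{w_j(b)}.$$
*For every $\lambda>0$, the probability that there are more than $16(m+\lambda)$ contenders is at most $e^{-\lambda}$.*

*Proof.* We may discard all $w_j$ that are identically zero. Define
$$\theta_j=\min_{b\in S}\frac{\xi_b}{w_j(b)},\qquad u_j(a)=\max_{l\le j}\theta_lw_l(a),\qquad U_j=\sum_{a\in S}u_j(a),$$
with $u_0=0$. Then $u_j(a)\le\xi_a$. Let $W_j$ be the set of elements that attain one of the minima $\theta_1,\dots,\theta_j$. Almost surely $|W_j|\le j$, and $a\in W_j$ if and only if $u_j(a)=\xi_a$.

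The *history* at time $j$ consists of $W_j$ and the values $\xi_a$ for $a\in W_j$. It determines $\theta_1,\dots,\theta_j$ and hence $u_j$. The only condition that it imposes on the other variables is that $\xi_a>u_j(a)$ for each $a\notin W_j$. Since the exponential distribution is memoryless, we obtain:

$(\ast)$ Given the history at time $j$, the variables $\xi_a-u_j(a)$ for $a\notin W_j$ are independent and exponential with mean $1$.

We first bound $U_m$. Condition on the history at a time $j<m$ and let
$$\varphi(\theta)=\sum_{a\notin W_j}\max\{0,\ \theta w_{j+1}(a)-u_j(a)\}.$$
For $a\in W_j$ we have $u_{j+1}(a)=u_j(a)=\xi_a$. Therefore $U_{j+1}-U_j=\varphi(\theta_{j+1})$.

The function $\varphi$ is continuous and non-decreasing with $\varphi(0)=0$, and it is either identically zero or unbounded. In the second case, for a given $z>0$ choose $\theta$ with $\varphi(\theta)=z$. If $U_{j+1}-U_j>z$, then $\theta_{j+1}>\theta$, and so $\xi_a>\theta w_{j+1}(a)$ for all $a\notin W_j$. By $(\ast)$, this last event has probability $e^{-\varphi(\theta)}=e^{-z}$.

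In both cases, $U_{j+1}-U_j$ is conditionally dominated by an exponential variable with mean $1$. So the conditional expectation of $e^{(U_{j+1}-U_j)/2}$ is at most $2$. Since the history at time $j$ determines $U_j$, induction gives $\mathbb E[e^{U_m/2}]\le2^m$.

Now let $Z$ be the number of elements $a\notin W_m$ with $\xi_a\le8u_m(a)$. There are at most $m+Z$ contenders. Given the history at time $m$, by $(\ast)$ the elements are counted in $Z$ independently, each with probability at most $7u_m(a)$. Hence
$$\mathbb E\Big[\big(\tfrac{15}{14}\big)^Z\Big]\le\mathbb E\Big[\prod_{a\in S}\big(1+\tfrac12u_m(a)\big)\Big]\le\mathbb E\big[e^{U_m/2}\big]\le2^m.$$
As $(15/14)^{15}>e$, Markov's inequality yields $\Pr[Z\ge15(m+\lambda)]\le2^me^{-m-\lambda}\le e^{-\lambda}$. ∎

### 3.4 Replacing the Layers by One Race

A union bound over all bridges would bring back a dependence on $k$. We use the Lovász Local Lemma instead.

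**Theorem 13** (Erdős and Lovász [11], Moser and Tardos [24])**.** *Let $N\ge2$, and consider finitely many events, each determined by a subset of a finite family of independent random variables. Suppose that each event has probability at most $1/(eN)$ and shares variables with at most $N-1$ others. Then there is an outcome in which none of the events occurs. It can be found by repeatedly resampling the variables of an event that occurs, and the expected number of resamplings is at most the number of events.*

Define absolute constants by $b_0=3$ and $b_{\tau+1}=34b_\tau+2^{32}$, and let $B=b_{16}+2^{26}$. Choose an integer $\lambda\ge1$ with $\lambda=O(\log N)$ and
$$(1+2NB\lambda)e^{-\lambda}\le\frac1{eN}. \tag{3}$$

The next lemma describes round $i$. It closes the gaps in the chains of level $i$, and it keeps the chains of all other active bridges short.

**Lemma 14.** *Let $f$ be an $(i-1)$-bounded clustering. Suppose that every bridge $Q$ that is active in round $i$ has a chain with $m_Q\le b_{16}\lambda$ pieces. Then $f$ can be extended in expected polynomial time to an $i$-bounded clustering in which every such $Q$ has a chain with at most $34m_Q+2^{32}\lambda$ pieces. For $Q\in\mathcal B_i$, this chain has no gaps.*

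*Proof.* Write $r=r_i$ and $\eta=\delta r/(8\lambda)=2^{-10}r/\lambda$. The words *assigned* and *unassigned* refer to $f$.

For an active bridge $Q$, take an $\eta$-sample of every gap in its given chain, and let $X_Q$ be the union of these samples. The gaps are disjoint subpaths of $Q$ and $|Q|\le2^{16}r$, so
$$|X_Q|\le m_Q+2^{26}\lambda\le B\lambda. \tag{4}$$

*The race.* For $Q\in\mathcal B_i$ and $x\in X_Q$, let $a(x)$ be the first assigned vertex on the descent of $x$. By (2), $d(x,a(x))\le r$. We call these vertices *sources* and denote their set by $S$. If $S$ is empty, then the chains of level $i$ have no gaps and we can keep $f$. So assume that $S\neq\emptyset$.

For a source $a$ and an unassigned vertex $v$, let $T_a(v)$ be $h(a)$ plus the minimum length of a path from $a$ to $v$ on which all vertices except $a$ are unassigned. If there is no such path, let $T_a(v)=\infty$. We have the following properties.

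- (P1) $T_a(v)\ge h(a)+d(a,v)\ge h(v)$.
- (P2) $T_{a(x)}(x)=h(x)$, by (1).
- (P3) If a path of unassigned vertices of length $\ell$ joins $u$ and $v$, then $T_a(u)\le T_a(v)+\ell$.

Every source $a$ draws an independent exponential variable $\xi_a$ with mean $1$. The *winner* of an unassigned vertex $v$ is the source $a$ that minimizes $T_a(v)+\eta\ln\xi_a$, with ties broken by a fixed order on $S$. We add $v$ to the cluster of its winner $a$ if
$$T_a(v)\le\min\{h(v)+\delta r/2,\ r\}. \tag{5}$$
Otherwise $v$ is left out. Let $f'$ be the resulting map.

*The result is an $i$-bounded clustering.* Suppose that $v$ is added and has winner $a$. Let $u\ne a$ lie on a path that realizes $T_a(v)$, and let $\ell$ be the length of this path from $u$ to $v$. Then $T_a(u)=T_a(v)-\ell$, while $T_b(u)\ge T_b(v)-\ell$ for every source $b$ by (P3). So $a$ is also the winner of $u$. Since $h(v)-\ell\le h(u)$, the vertex $u$ satisfies (5) as well. Thus the whole path joins the cluster of $a$, and the clusters stay connected.

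By (P1) and (5) we have $h(v)\le r$ and
$$d(v,f(a))\le d(v,a)+h(a)+e(a)\le T_a(v)+\delta r/2\le h(v)+\delta r.$$
So $f'$ is $i$-bounded.

*Choosing the random variables.* For an active bridge $Q$, let $S_Q$ be the set of sources within distance $r$ of $Q$. Each of them comes from a bridge of $\mathcal B_i$ within distance $2r$ of $Q$. By Lemma 5(a) and (4), $|S_Q|\le NB\lambda$.

Define the *contenders for $Q$* as in Lemma 12, for the set $S_Q$ and the functions $w_x(a)=e^{-T_a(x)/\eta}$ with $x\in X_Q$. Let $F_Q$ be the event that

- there are more than $16(|X_Q|+\lambda)$ contenders for $Q$, or
- some $a\in S_Q$ has $|\ln\xi_a|>\lambda$.

For each source, $\Pr[|\ln\xi_a|>\lambda]\le e^{-\lambda}+e^{-e^\lambda}\le2e^{-\lambda}$. By Lemma 12 and (3), $\Pr[F_Q]\le1/(eN)$.

The event $F_Q$ is determined by the variables of $S_Q$. If $S_Q$ and $S_{Q'}$ intersect, then $Q$ and $Q'$ are within distance $2r$. So $F_Q$ shares variables with at most $N-1$ other events. Using Theorem 13, we fix an outcome in which no $F_Q$ occurs. Every source lies in some $S_Q$, and hence
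$$|\eta\ln\xi_a|\le\eta\lambda=\delta r/8\qquad\text{for all }a\in S. \tag{6}$$

*The gaps of level $i$ are closed.* Let $v$ lie in a gap of the chain of $Q\in\mathcal B_i$. Let $x\in X_Q$ be within distance $\eta$ of $v$ in the same gap, and let $a$ be the winner of $v$. Comparing $a$ with $a(x)$ and using (6), (P3) and (P2), we get
$$T_a(v)\le T_{a(x)}(v)+\frac{\delta r}4\le h(x)+\eta+\frac{\delta r}4\le h(v)+2\eta+\frac{\delta r}4\le h(v)+\frac{\delta r}2.$$
By (2), the right-hand side is at most $r$. So (5) holds and $v$ is added.

*The chains stay short.* Let $Q$ be any active bridge. Suppose that a vertex $v$ in a gap of its chain is added, with winner $a$. By (P1) and (5), $d(a,v)\le r$, so $a\in S_Q$. Let $x\in X_Q$ be within distance $\eta$ of $v$ in the same gap. Then $T_a(x)$ is finite. Applying (P3) twice gives
$$T_a(x)+\eta\ln\xi_a\le T_b(x)+\eta\ln\xi_b+2\eta\qquad\text{for all }b\in S_Q.$$
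This says that $\xi_a/w_x(a)\le e^2\,\xi_b/w_x(b)$. As $e^2<8$, the source $a$ is a contender for $Q$. Hence the gaps of the old chain meet at most $16(|X_Q|+\lambda)$ clusters of $f'$.

Consider the following pieces of $Q$ with respect to $f'$: the (possibly enlarged) clusters of the old chain, and all pieces that meet a gap of the old chain. They form a connected set under adjacency and cover both ends of $Q$. So they contain a chain. Since no two gaps are adjacent, by (4) this chain has at most
$$2\big(m_Q+16(|X_Q|+\lambda)\big)+1\le34m_Q+2^{32}\lambda$$
pieces. If $Q\in\mathcal B_i$, then all gaps of the old chain have been closed, so the new chain consists of clusters only.

The values $T_a(v)$ and the chains are found by shortest-path computations, and each event $F_Q$ can be tested in polynomial time. This gives the running time. ∎

*Proof of Theorem 8.* The deterministic part was shown in Section 3.2. For the randomized part we apply Lemma 14 in every round.

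A bridge $Q\in\mathcal B_j$ is active in the rounds $j-16,\dots,j$. By (2), its inner vertices have height more than $2r_{j-16}$, so they are still unassigned when round $j-16$ starts. At that time $Q$ has at most $3\le b_0\lambda$ pieces.

By induction over the rounds, after $\tau$ rounds of activity $Q$ has a chain with at most $b_\tau\lambda$ pieces. In particular, the hypothesis of Lemma 14 holds in every round. After round $j$, the bridge $Q$ has a chain with at most $b_{17}\lambda$ pieces and no gaps. By Lemma 10, the distortion is at most $12b_{17}\lambda=O(\log N)=O(D)$. ∎

## 4 Keeping a Linear Number of Steiner Vertices

*Proof of Theorem 7.* Let $\delta=\varepsilon/128$. We build a subgraph $H$ of $G$, starting with the terminals and no edges. In round $i$ we add every $Q\in\mathcal B_i$. For every vertex $x$ of a $(\delta r_i/4)$-sample of $Q$, we also add the descent of $x$ up to the first vertex that belonged to $H$ *before round $i$*. We again call these paths the legs of $Q$.

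*Distortion.* We claim that after round $i$ every vertex $v$ of $H$ satisfies $d_H(v,K)\le h(v)+\delta r_i$. By induction and (1), every vertex $v$ of a new leg satisfies $d_H(v,K)\le h(v)+\delta r_i/2$. Moving along $Q$ from a sample vertex to a vertex within distance $\delta r_i/4$ increases $d_H(\cdot,K)-h$ by at most $\delta r_i/2$. This proves the claim.

So for the ends $x,y$ of $Q\in\mathcal B_i$ there are terminals $p,q$ within distance $3\delta r_i$ in $H$, and hence also in $G$. They satisfy $d_H(p,q)\le|Q|+6\delta r_i\le(1+12\delta)|Q|$. By Lemma 6, distances between terminals grow by a factor of at most $(1+84\delta)(1+12\delta)\le1+\varepsilon$. They do not shrink, because $H$ is a subgraph.

*Size.* A bridge and its legs form at most $L=2+4/\delta$ designated shortest paths. By Lemma 5(b), at most $2LNk$ vertices are ends of such paths.

Consider a Steiner vertex $v$ of $H$ that is not such an end and does not have degree two. Then $v$ is an inner vertex of two paths $P$ and $P'$ that use different pairs of edges at $v$. So $v$ is one of the at most two ends of the subpath $P\cap P'$. Let $P$ belong to $Q\in\mathcal B_i$ and $P'$ to $Q'\in\mathcal B_j$, where $j\le i$. Then $h(v)\le r_j$, and $v$ is within distance $r_j$ of $Q'$. There are two cases.

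- If $P$ is a leg, then $v$ was not in $H$ before round $i$. So $j=i$, and $v$ is within distance $r_j$ of $Q$.
- If $P=Q$, then $\delta^2r_i/2<h(v)\le r_j$ by (2). So $i\le j+g$.

In both cases $Q$ is active in round $j$ and within distance $2r_j$ of $Q'$. By Lemma 5(a), each $Q$ admits at most $(g+1)N$ choices of $Q'$. So there are at most $2L^2(g+1)N^2k$ such vertices $v$.

Finally, we repeatedly remove a Steiner vertex of degree two by contracting one of its edges and adding its length to the other edge. Among parallel edges we keep a shortest one. This preserves all distances between terminals and leaves a minor of $G$ with at most
$$k+2LNk+2L^2(g+1)N^2k=(2/\varepsilon)^{O(D)}k$$
vertices. Only the at most $k^2$ rounds with $\mathcal B_i\neq\emptyset$ have to be executed, so the running time is polynomial. ∎

## 5 Conclusions and Open Problems

The distortion of Steiner point removal is bounded by a linear function of the doubling dimension of the terminals, whatever the number of terminals and whatever the rest of the graph looks like. The proof reduces the problem to bridges, each of which matters on only a constant number of scales, and then resolves their overlaps scale by scale.

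The optimal dependence on $D$ lies between $\sqrt D$ and $D$ and remains open. Any bound of $o(D)$ would also improve on $O(\log k)$ for general graphs. We have made no attempt to optimize the constant in Theorem 8, which is very large. It would also be interesting to achieve distortion $O(D)$ deterministically.
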